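\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}

\title{Cliques and independent sets in unions of\\ many comparability graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
If an $n$-vertex graph is a union of $r$ comparability graphs, then its independence number $\alpha$ and its clique number $\omega$ satisfy $n\le\alpha\omega^r$. Thus it has a clique or an independent set on $n^{1/(r+1)}$ vertices. Dumitrescu and T\'oth asked how good this bound is. Kor\'andi and Tomon showed that its exponent is optimal for $r=2$, and raised the off-diagonal problem in which $\alpha$ is small.

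\medskip\noindent
We improve the exponent by a factor of almost two in two settings. First, for all sufficiently large $r$ and all $n$, we have $n\le \alpha^{r^4}\omega^{(1/2+o(1))r}$, where the $o(1)$ term depends on $r$ only. Second, if $r\ge C\sqrt{\log n}$, where $C=C(\varepsilon)$, and $n$ is large, then there is always a clique or an independent set on $n^{(2-\varepsilon)/r}$ vertices. In particular, the exponent $1/(r+1)$ is not optimal in this range. The diagonal problem for fixed $r\ge3$ remains open.
\end{abstract}

\section*{Introduction}

By a theorem of Erd\H{o}s and Szekeres \cite{ES}, every graph on $n$ vertices has a \emph{homogeneous set}, i.e., a clique or an independent set, on at least $\lfloor\frac12\log n\rfloor$ vertices. Much more is true for graphs that come from partial orders. The \emph{comparability graph} of a partial order joins two elements if they are comparable. Let $\U_r$ be the class of graphs that are unions of $r$ comparability graphs on a common vertex set. Such graphs appear in geometry. For example, Larman, Matou\v{s}ek, Pach, and T\"or\H{o}csik \cite{LMPT} showed that disjointness graphs of convex sets in the plane belong to $\U_4$.

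We write $\alpha(G)$ and $\omega(G)$ for the independence number and the clique number of $G$. Each of the $r$ orders defining a graph $G\in\U_r$ can be partitioned into at most $\omega(G)$ antichains. The common refinement of these partitions is a proper coloring of $G$. So, if $G$ has $n$ vertices, then
\begin{equation}\label{eq:product}
n\le\alpha(G)\,\omega(G)^r .
\end{equation}
Dumitrescu and T\'oth \cite{DT} introduced the function
\[
f_r(n)=\min\big\{\max\{\alpha(G),\omega(G)\}:\ G\in\U_r,\ |V(G)|=n\big\}.
\]
They noted that $f_r(n)\ge n^{1/(r+1)}$ by \eqref{eq:product}, and studied whether this is optimal. Kor\'andi and Tomon \cite{KT} proved that $f_2(n)=n^{1/3+o(1)}$, but suggested that the exponent can be improved for $r=3$. They also proposed the off-diagonal problem: how large must $\omega(G)$ be for a union of two or more comparability graphs with no large independent set? Here \eqref{eq:product} gives the exponent $1/r$. We are not aware of an earlier improvement of either exponent for large $r$.

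Our first result nearly doubles the off-diagonal exponent.

\begin{theorem}\label{thm:off}
There is $r_0$ such that for every $r\ge r_0$ and every $n$-vertex graph $G\in\U_r$,
\[
n\le\alpha(G)^{r^4}\,\omega(G)^{\left(\frac12+\frac{60}{\log r}\right)r}.
\]
In particular, if $\alpha(G)\le n^{1/r^5}$, then $\omega(G)\ge n^{(2-O(1/\log r))/r}$.
\end{theorem}

Our second result does the same for the diagonal exponent when $r$ grows with $n$.

\begin{theorem}\label{thm:diag}
For every $\varepsilon\in(0,1)$ there is $C$ such that, for all $n\ge C$ and $r\ge C\sqrt{\log n}$,
\[
f_r(n)\ge n^{(2-\varepsilon)/r}.
\]
\end{theorem}

This exceeds both \eqref{eq:product} and the Erd\H{o}s--Szekeres bound when $C\sqrt{\log n}\le r\le\log n/\log\log n$. The bounds are collected in Table~\ref{t1}. Our results do not determine the order of $\log f_r(n)$, and they do not improve the bound on $f_r(n)$ when $r$ is fixed and $n\to\infty$. We discuss these gaps in Section~\ref{sec:final}.

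\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l|l}
Setting & Quantity & From \eqref{eq:product} & This paper\\ \hline\hline
$r$ large, $\alpha\le n^{1/r^5}$ & $\omega$ & $n^{(1-o(1))/r}$ & $n^{(2-o(1))/r}$, Theorem~\ref{thm:off}\\ \hline
$r/\sqrt{\log n}\to\infty$, $n\to\infty$ & $\max\{\alpha,\omega\}$ & $n^{1/(r+1)}$ & $n^{(2-o(1))/r}$, Theorem~\ref{thm:diag}\\ \hline
\end{tabular}
\caption{Lower bounds for $n$-vertex graphs in $\U_r$}\label{t1}
\end{table}

Section~\ref{sec:prelim} discusses related work and fixes the notation. Section~\ref{sec:key} contains the main lemma, which is responsible for the factor two. We deduce Theorem~\ref{thm:diag} in Section~\ref{sec:diag} and Theorem~\ref{thm:off} in Section~\ref{sec:off}. All logarithms have base $2$, and constants are not optimized.

\section{Related results, tools, and notation}\label{sec:prelim}

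The upper bound of Dumitrescu and T\'oth \cite{DT} has exponent $(1+\log r)/r$ and comes from blow-ups. For $r\ge2$, Erd\H{o}s \cite{E} gives a graph on $2^r$ vertices with no homogeneous set of size $2r$. Like every graph of this order, it is a union of $r$ bipartite graphs, so it belongs to $\U_r$. The class $\U_r$ is closed under lexicographic products, hence $f_r(n)\le(2r)^{\lceil(\log n)/r\rceil}$.

The coloring step behind \eqref{eq:product} cannot be improved in general: Cames van Batenburg, Chudnovsky, Cook, Davies, Kim, and Oum \cite{CCC} constructed graphs in $\U_r$ with chromatic number $\omega^r$. Large complete and empty multipartite subgraphs of comparability graphs and of their unions were studied by Fox \cite{F}, Fox and Pach \cite{FP}, and Tomon \cite{T1}.

Our proofs use several known ideas. Finding homogeneous sets by repeatedly passing to one of many pairwise complete or pairwise anticomplete sets is standard in work on the Erd\H{o}s--Hajnal conjecture; see Tomon \cite{T2}. Restricting to a popular pattern until no pattern is popular is the spreadness argument used by Alweiss, Lovett, Wu, and Zhang \cite{ALWZ} for sunflowers. Our random signs are those of Tuza's inequality for set pairs \cite{Tu}. The alternative between a drop in degree and an anticomplete pair in Lemma~\ref{lem:sparse} follows the approach of Fox \cite{F}. Apart from the Erd\H{o}s--Szekeres bound, the only result we use without proof is Tur\'an's theorem.

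\begin{theorem}[Tur\'an \cite{Tur}]\label{thm:turan}
A graph with $N$ vertices and average degree $d$ has an independent set of size at least $N/(d+1)$.
\end{theorem}

From now on, $G\in\U_r$ is given by strict partial orders $<_1,\dots,<_r$. For $W\subseteq V(G)$, we write $\alpha(W)$, $\omega(W)$, and $e(W)$ for the independence number, the clique number, and the number of edges of $G[W]$. A nonempty set $W$ is \emph{$\delta$-sparse} if $e(W)\le\delta|W|^2$. Two disjoint sets are \emph{complete} to each other if all pairs between them are edges, and \emph{anticomplete} if none are. We set
\[
M=2^{27}\qquad\text{and}\qquad b(t)=\frac r2\Big(1+\frac{27}{\log t}\Big),\qquad\text{so that}\qquad (t^2)^{b(t)}=(Mt)^r .
\]

\medskip\noindent
\textbf{Observation 1:} If $A_1,\dots,A_p\subseteq U$ are pairwise complete, then $\omega(A_j)\le\omega(U)/p$ for some $j$. If $A,B\subseteq U$ are anticomplete, then $\min\{\alpha(A),\alpha(B)\}\le\alpha(U)/2$.

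\section{Finding a sparse set or a set with small cliques}\label{sec:key}

Cutting each order into $t$ layers costs a factor $t^r$ in the number of vertices and reduces the heights by a factor $t$. This ratio gives the exponent in \eqref{eq:product}. The next lemma shows that, at nearly the same cost, we can reduce the clique number by a factor $t^2$, unless we find a sparse set.

The idea is as follows. A vertex with many elements below it and many above it in one order yields two sets that are complete to each other. This fails only for edges that go from the bottom of an order to its top. We can arrange that a typical vertex is at the bottom or at the top of $O(r/t)$ orders. Then two typical vertices are both extreme in only $O(r/t^2)$ orders. As a result, each new complete set costs a factor $2^{O(r/t^2)}$, and we can afford $t^2$ of them.

\begin{lemma}\label{lem:key}
Let $t\ge2$ be an integer and let $s\ge1$ satisfy $t^2(s+\log r)\le r$. Then every nonempty set $U\subseteq V(G)$ has a subset $W$ with $|W|\ge(Mt)^{-r}|U|$ such that $\omega(W)\le\omega(U)/t^2$ or $W$ is $2^{-s}$-sparse.
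\end{lemma}

\begin{proof}
Note that $r\ge4$. Let
\[
m=(Mt)^{-r}|U|\qquad\text{and}\qquad c=21r/t^2 .
\]
For $B\subseteq U$ and $v\in B$, let
\[
B_i^-(v)=\{u\in B:\ u<_iv\},\qquad B_i^+(v)=\{u\in B:\ v<_iu\}.
\]
Call an index $i$ \emph{thin on $B$} if $|B_i^-(v)|<m$ for all $v\in B$, or $|B_i^+(v)|<m$ for all $v\in B$. An index that is thin on $B$ is thin on every subset of $B$.

A \emph{configuration} consists of a set $I\subseteq[r]$ and disjoint sets $A_1,\dots,A_p,B\subseteq U$, with $0\le p\le t^2$, such that
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $A_1,\dots,A_p,B$ are pairwise complete, and $|A_j|\ge m$ for all $j$;
\item every $i\in I$ is thin on $B$;
\item $|B|\ge t^{-|I|}2^{-cp}|U|$.
\end{enumerate}
One configuration is given by $I=\emptyset$, $p=0$, and $B=U$. Fix a configuration with $p+|I|$ as large as possible. If $p=t^2$, then by Observation~1 we can take one of the sets $A_j$ as $W$. So assume that $p<t^2$. We shall find a $2^{-s}$-sparse subset of $B$ of size at least $m$. By (iii),
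\begin{equation}\label{eq:Blarge}
|B|\ge t^{-r}2^{-21r}|U|=2^{6r}m .
\end{equation}

Let $L=[r]\setminus I$. For $i\in L$ and $v\in B$, define
\[
\tau_i(v)=\begin{cases}
-1,&\text{if }|B_i^-(v)|<m,\\
\phantom{-}1,&\text{if }|B_i^-(v)|\ge m\text{ and }|B_i^+(v)|<m,\\
\phantom{-}0,&\text{otherwise.}
\end{cases}
\]
For $J\subseteq L$ and $\eta\in\{-1,1\}^J$, let $B(J,\eta)=\{v\in B:\ \tau_i(v)=\eta_i\text{ for all }i\in J\}$.

\begin{claim}\label{cl:spread}
For all $J$ and $\eta$, we have $|B(J,\eta)|\le t^{-|J|}|B|$.
\end{claim}

This is clear for $J=\emptyset$. Every $i\in J$ is thin on $B(J,\eta)$. So, if the inequality failed for a nonempty $J$, we could replace $B$ with $B(J,\eta)$ and $I$ with $I\cup J$. This would give a configuration with a larger value of $p+|I|$, which proves Claim~\ref{cl:spread}.

\medskip
Call a pair of vertices $x,y\in B$ \emph{opposed} if $\tau_i(x)\tau_i(y)=-1$ for some $i\in L$. Let $F$ be the set of edges of $G[B]$ that are not opposed.

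\begin{claim}\label{cl:few}
We have $|F|\le4r\,2^{-c}|B|^2$.
\end{claim}

Let $i\in L$ and $\tau_i(v)=0$. The sets $B_i^-(v)$ and $B_i^+(v)$ have size at least $m$, and they are complete to each other by transitivity. If one of them had size at least $2^{-c}|B|$, we could take it as the new set $B$ and take the other one as $A_{p+1}$. This would contradict the choice of the configuration. Thus both sets have size less than $2^{-c}|B|$.

Now fix $i\in[r]$ and count the edges $xy\in F$ with $x<_iy$. If $i\in I$, there are at most $m|B|$ of them by (ii). Let $i\in L$. At most $m|B|$ of these edges have $\tau_i(y)=-1$, and at most $m|B|$ have $\tau_i(x)=1$. By the previous paragraph, at most $2\cdot2^{-c}|B|^2$ of them have $\tau_i(x)=0$ or $\tau_i(y)=0$. The only other possibility is $\tau_i(x)=-1$ and $\tau_i(y)=1$, and such an edge is not in $F$. Since $c\le6r$, we have $m\le2^{-c}|B|$ by \eqref{eq:Blarge}. Summing over $i$ proves Claim~\ref{cl:few}.

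\medskip
Next we remove the opposed edges. Choose $\sigma\in\{-1,1\}^L$ uniformly at random, and give each $v\in B$ the weight
\[
w(v)=\prod_{i\in L}\big(1+\sigma_i\tau_i(v)\big)\in\{0,1,2,4,\dots,2^r\}.
\]
Let $Z=\sum_{v\in B}w(v)$, and let $Y$ be the sum of $w(x)w(y)$ over all edges $xy$ of $G[B]$. Since $\E\,w(v)=1$ for each $v$, we have $\E Z=|B|$.

\begin{claim}\label{cl:mean}
We have $\E Y\le\theta|B|^2$, where $\theta=2\sqrt r\cdot2^{-6r/t^2}$.
\end{claim}

For $x,y\in B$, let
\[
K(x,y)=\E\big[w(x)w(y)\big]=\prod_{i\in L}\big(1+\tau_i(x)\tau_i(y)\big).
\]
Then $K(x,y)=0$ for opposed pairs, so $\E Y=\sum_{xy\in F}K(x,y)$. The $i$th factor of $K(x,y)$ equals $2$ if $\tau_i(x)=\tau_i(y)\ne0$, and equals $0$ or $1$ otherwise. Hence
\[
K(x,y)^2\le\prod_{i\in L}\Big(1+3\cdot\mathbf 1\big[\tau_i(x)=\tau_i(y)\ne0\big]\Big).
\]
Expanding the product and applying Claim~\ref{cl:spread}, we obtain
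\[
\sum_{x,y\in B}K(x,y)^2\le\sum_{J\subseteq L}3^{|J|}\sum_{\eta\in\{-1,1\}^J}|B(J,\eta)|^2
\le\Big(1+\frac6{t^2}\Big)^r|B|^2\le2^{9r/t^2}|B|^2 .
\]
By the Cauchy--Schwarz inequality and Claim~\ref{cl:few},
\[
\E Y\le\Big(4r\,2^{-21r/t^2}|B|^2\cdot2^{9r/t^2}|B|^2\Big)^{1/2}=\theta|B|^2 .
\]
This proves Claim~\ref{cl:mean}.

\medskip
We have $\E Z^2\ge|B|^2$, and the outcomes with $Z<|B|/2$ contribute at most $|B|^2/4$ to this expectation. So the outcomes with $Z\ge|B|/2$ contribute at least $\frac34|B|^2$. By Claim~\ref{cl:mean}, there is a choice of $\sigma$ with
\[
Z\ge|B|/2\qquad\text{and}\qquad Y\le\tfrac43\theta Z^2 .
\]
Fix this choice. There are at most $r+1$ nonzero weights, so for some $j\in\{0,\dots,r\}$ the set $W=\{v\in B:\ w(v)=2^j\}$ satisfies $2^j|W|\ge Z/(r+1)$. By \eqref{eq:Blarge},
\[
|W|\ge\frac{|B|}{2(r+1)2^r}\ge2^{-3r}|B|\ge m .
\]
Moreover,
\[
4^je(W)\le Y\le\tfrac43\theta Z^2\le\tfrac43\theta(r+1)^2\,4^j|W|^2 .
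\]
Since $r/t^2\ge s+\log r$, we have $\theta\le2r^{-11/2}2^{-s}$. As $r\ge4$, it follows that $\frac43\theta(r+1)^2\le2^{-s}$. Thus $W$ is $2^{-s}$-sparse.
\end{proof}

\section{The diagonal problem}\label{sec:diag}

If the independence number is small compared with $2^s$, then large sets cannot be $2^{-s}$-sparse, and Lemma~\ref{lem:key} can be iterated directly.

\begin{lemma}\label{lem:iterate}
Let $t$ and $s$ be as in Lemma~\ref{lem:key}, and suppose that $\alpha=\alpha(G)<2^{s-2}$. Then every nonempty set $U\subseteq V(G)$ satisfies
\[
|U|\le2\alpha\,(Mt)^r\,\omega(U)^{b(t)} .
\]
\end{lemma}

\begin{proof}
We use induction on $|U|$. There is nothing to prove if $|U|\le2\alpha(Mt)^r$. Otherwise, the set $W$ given by Lemma~\ref{lem:key} has more than $2\alpha$ vertices. If $W$ were $2^{-s}$-sparse, then Theorem~\ref{thm:turan} would give
\[
\alpha(W)\ge\frac{|W|}{2^{1-s}|W|+1}\ge\min\big\{|W|/2,\ 2^{s-2}\big\}>\alpha,
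\]
which is impossible. So $\omega(W)\le\omega(U)/t^2$, and in particular $W\ne U$. By induction and the identity $(t^2)^{b(t)}=(Mt)^r$,
\[
|U|\le(Mt)^r|W|\le(Mt)^r\cdot2\alpha(Mt)^r\big(\omega(U)/t^2\big)^{b(t)}=2\alpha(Mt)^r\omega(U)^{b(t)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diag}]
Fix an integer $t$ with $27/\log t\le\varepsilon/8$, so that $b(t)\le r/2+\varepsilon r/16$. Let $C$ be sufficiently large in terms of $\varepsilon$ and $t$. Let $G\in\U_r$ have $n$ vertices, where $n\ge C$ and $r\ge C\sqrt{\log n}$, and put $h=\max\{\alpha(G),\omega(G)\}$. We may assume that $\alpha(G)<n^{2/r}$.

Let $s=2+2(\log n)/r$, so that $\alpha(G)<2^{s-2}$. We have $s\le2+2r/C^2$ and $r\ge C$, hence $t^2(s+\log r)\le r$. Lemma~\ref{lem:iterate} gives
\[
n\le2h\,(Mt)^r\,h^{r/2+\varepsilon r/16}.
\]
Since $h\ge\lfloor\frac12\log n\rfloor$ and $C$ is large, we have $Mt\le h^{\varepsilon/16}$ and $2h\le h^2\le h^{\varepsilon r/16}$. Therefore $n\le h^{(1+\varepsilon/2)r/2}$. As $2/(1+\varepsilon/2)\ge2-\varepsilon$, we obtain $h\ge n^{(2-\varepsilon)/r}$.
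\end{proof}

\section{The off-diagonal problem}\label{sec:off}

When $n$ is much larger than any function of $r$, sparse sets can occur and we need to use them. For a nonempty set $W$, let
\[
\Delta_i(W)=\max_{v\in W}\big|\{u\in W:\ v\le_iu\}\big| .
\]
Note that $1\le\Delta_i(W)\le|W|$, and that $\Delta_i$ does not increase when we pass to a subset.

\begin{lemma}\label{lem:sparse}
Let $R>1$, and let $W$ be a $\frac1{256r}$-sparse set with $|W|\ge64r$. Then at least one of the following holds.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item There are $W'\subseteq W$ and $i\in[r]$ with $|W'|\ge|W|/(8r)$ and $\Delta_i(W')\le\Delta_i(W)/R$.
\item There are anticomplete sets $A,B\subseteq W$, each of size at least $(10R)^{-2r}|W|/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
The average degree of $G[W]$ is at most $|W|/(128r)$. Let $X$ be the set of vertices of degree at most $|W|/(64r)$ in $G[W]$, and let $x=|X|$. Then $x\ge|W|/2\ge32r$. Every closed neighborhood in $G[X]$ has at most $x/(32r)+1\le x/(16r)$ vertices. For $v\in X$, let $N_i(v)=\{u\in X:\ v\le_iu\}$, and write $\Delta_i=\Delta_i(X)$.

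If for some $i$ at least $x/(4r)$ vertices $v\in X$ satisfy $|N_i(v)|\le\Delta_i/R$, then these vertices form a set $W'$ as in (a). So assume that this is not the case. Then at least $3x/4$ vertices $v\in X$ satisfy $|N_i(v)|>\Delta_i/R$ for all $i$.

For fixed $v$ and $i$, we have
\[
\sum_{v'\in X}|N_i(v)\cap N_i(v')|=\sum_{u\in N_i(v)}\big|\{v'\in X:\ v'\le_iu\}\big|\le|N_i(v)|\cdot\frac x{16r}.
\]
So at most $x/(8r)$ vertices $v'$ satisfy $|N_i(v)\cap N_i(v')|>|N_i(v)|/2$. Call an ordered pair $(v,v')\in X^2$ \emph{good} if, for all $i$, both $N_i(v)\setminus N_i(v')$ and $N_i(v')\setminus N_i(v)$ have size at least $\Delta_i/(2R)$. By the above, the number of good pairs is at least
\[
\Big(\frac{3x}4\Big)^2-2\cdot r\cdot x\cdot\frac x{8r}\ge\frac{x^2}4 .
\]

For each $i$, choose random sets $S_i,T_i\subseteq X$ by including each vertex with probability $1/(2\Delta_i)$, making all choices independently. Define
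\begin{align*}
A&=\{v\in X:\ N_i(v)\cap S_i\ne\emptyset\text{ and }N_i(v)\cap T_i=\emptyset\text{ for all }i\},\\
B&=\{v\in X:\ N_i(v)\cap T_i\ne\emptyset\text{ and }N_i(v)\cap S_i=\emptyset\text{ for all }i\}.
\end{align*}
These sets are disjoint. Let $v\in A$ and $v'\in B$. If $v<_iv'$, then $N_i(v')\subseteq N_i(v)$, although $T_i$ meets $N_i(v')$ and misses $N_i(v)$. Similarly, $v'<_iv$ is impossible. Thus $A$ and $B$ are anticomplete.

Let $(v,v')$ be good. The set $S_i$ misses $N_i(v')$ with probability at least $1/2$. Independently of this, it meets $N_i(v)\setminus N_i(v')$ with probability at least $1-e^{-1/(4R)}\ge1/(5R)$. The same holds for $T_i$ with $v$ and $v'$ exchanged. So $(v,v')\in A\times B$ with probability at least $(10R)^{-2r}$. Hence $|A||B|\ge(10R)^{-2r}x^2/4$ for some outcome. Since $|A|,|B|\le x$ and $x\ge|W|/2$, this gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:off}]
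Let $r$ be sufficiently large, and set
\[
t=\lfloor r^{1/3}\rfloor,\quad s=8+\log r,\quad Q=r^r,\quad \beta=\frac1{r\log r},\quad R=Q^{1/\beta},\quad a=\log Q+2r\log(10R).
\]
Then $t^2(s+\log r)\le r$, $2^{-s}=1/(256r)$, and $Q\ge64r(Mt)^r$. Write $b=b(t)$. For a nonempty set $U\subseteq V(G)$, let
\[
\Phi(U)=Q\,\alpha(U)^a\,\omega(U)^b\prod_{i=1}^r\Delta_i(U)^\beta .
\]
None of the factors increases when we pass to a subset. We show that $|U|\le\Phi(U)$ by induction on $|U|$. This is clear if $|U|\le Q$. Otherwise, the set $W$ given by Lemma~\ref{lem:key} has size at least $(Mt)^{-r}|U|\ge64r$. If $W$ is $2^{-s}$-sparse, we apply Lemma~\ref{lem:sparse} to it. There are three cases. In each of them some factor of $\Phi$ strictly decreases, so the set we pass to is a proper subset of $U$.

\medskip\noindent
Case 1: $\omega(W)\le\omega(U)/t^2$. Then
\[
|U|\le(Mt)^r\,\Phi(W)\le(Mt)^r(t^2)^{-b}\,\Phi(U)=\Phi(U).
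\]

\noindent
Case 2: Lemma~\ref{lem:sparse} gives a set $W'$ as in (a). Since $R^\beta=Q$,
\[
|U|\le8r(Mt)^r\,\Phi(W')\le Q\,R^{-\beta}\,\Phi(U)=\Phi(U).
\]

\noindent
Case 3: Lemma~\ref{lem:sparse} gives sets $A$ and $B$ as in (b). By Observation~1, we may assume that $\alpha(A)\le\alpha(U)/2$. Since $2^a=Q(10R)^{2r}$,
\[
|U|\le8(Mt)^r(10R)^{2r}\,\Phi(A)\le2^a\cdot2^{-a}\,\Phi(U)=\Phi(U).
\]

This completes the induction. Now take $U=V(G)$, and write $\alpha=\alpha(G)$ and $\omega=\omega(G)$. As $\Delta_i(U)\le n$ for all $i$, we obtain
\[
n^{1-1/\log r}\le Q\,\alpha^a\omega^b .
\]
If $\alpha=1$, then $n=\omega$ and the theorem holds. Otherwise $Q\le\alpha^{\log Q}$, and $a+\log Q=O(r^3\log^2r)$ is at most $r^4/2$. Hence
\[
n\le\alpha^{r^4}\omega^{(1+2/\log r)b}.
\]
Finally, $\log t\ge\frac14\log r$, so
\[
\Big(1+\frac2{\log r}\Big)b\le\frac r2\Big(1+\frac2{\log r}\Big)\Big(1+\frac{108}{\log r}\Big)\le\Big(\frac12+\frac{60}{\log r}\Big)r .
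\]
This proves the inequality. If $\alpha\le n^{1/r^5}$, then $\alpha^{r^4}\le n^{1/r}$, and the second statement follows.
\end{proof}

\section{Final Remarks}\label{sec:final}

Two gaps remain. The first one concerns the size of the exponent. For $r/\sqrt{\log n}\to\infty$, $n\to\infty$, and $r\le\log n$, we now have
\[
\frac{2-o(1)}r\le\frac{\log f_r(n)}{\log n}=O\Big(\frac{\log r}r\Big).
\]
The constant $2$ is the exponent of $t$ in Lemma~\ref{lem:key}, and it comes from the square $|B(J,\eta)|^2$ in the proof of Claim~\ref{cl:mean}. We do not know whether $t^2$ can be replaced with an arbitrarily large power of $t$ when $r$ is large.

The second gap concerns fixed $r$. The power of $\alpha$ in Theorem~\ref{thm:off} is too large to give anything for $f_r(n)$. The loss occurs in Lemma~\ref{lem:sparse}, where we pay for each of the $r$ orders in order to halve the independence number once. We expect that the restriction on $r$ in Theorem~\ref{thm:diag} is not needed.

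\begin{conjecture}
For every $\varepsilon>0$, every sufficiently large $r$, and every $n$ that is sufficiently large in terms of $r$, we have $f_r(n)\ge n^{(2-\varepsilon)/r}$.
\end{conjecture}

Lastly, our arguments need $r$ to be very large. The suggestion of Kor\'andi and Tomon \cite{KT} that $f_3(n)\ge n^{1/4+\varepsilon}$ for some $\varepsilon>0$ is not addressed here.

\begin{thebibliography}{99}

\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu, and J. Zhang, \emph{Improved bounds for the sunflower lemma}, Ann. of Math. \textbf{194} (2021), 795--815.

\bibitem{CCC} W. Cames van Batenburg, M. Chudnovsky, L. Cook, J. Davies, S. Kim, and S. Oum, \emph{On the chromatic number of the union of comparability graphs}, arXiv:2606.09415 (2026).

\bibitem{DT} A. Dumitrescu and G. T\'oth, \emph{Ramsey-type results for unions of comparability graphs}, Graphs Combin. \textbf{18} (2002), 245--251.

\bibitem{E} P. Erd\H{o}s, \emph{Some remarks on the theory of graphs}, Bull. Amer. Math. Soc. \textbf{53} (1947), 292--294.

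\bibitem{ES} P. Erd\H{o}s and G. Szekeres, \emph{A combinatorial problem in geometry}, Compositio Math. \textbf{2} (1935), 463--470.

\bibitem{F} J. Fox, \emph{A bipartite analogue of Dilworth's theorem}, Order \textbf{23} (2006), 197--209.

\bibitem{FP} J. Fox and J. Pach, \emph{A bipartite analogue of Dilworth's theorem for multiple partial orders}, European J. Combin. \textbf{30} (2009), 1846--1853.

\bibitem{KT} D. Kor\'andi and I. Tomon, \emph{Improved Ramsey-type results for comparability graphs}, Combin. Probab. Comput. \textbf{29} (2020), 747--756.

\bibitem{LMPT} D. Larman, J. Matou\v{s}ek, J. Pach, and J. T\"or\H{o}csik, \emph{A Ramsey-type result for convex sets}, Bull. London Math. Soc. \textbf{26} (1994), 132--136.

\bibitem{T1} I. Tomon, \emph{Tur\'an-type results for complete $h$-partite graphs in comparability and incomparability graphs}, Order \textbf{33} (2016), 537--556.

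\bibitem{T2} I. Tomon, \emph{String graphs have the Erd\H{o}s--Hajnal property}, J. Eur. Math. Soc. \textbf{26} (2024), 275--287.

\bibitem{Tur} P. Tur\'an, \emph{On an extremal problem in graph theory}, Mat. Fiz. Lapok \textbf{48} (1941), 436--452.

\bibitem{Tu} Zs. Tuza, \emph{Inequalities for two set systems with prescribed intersections}, Graphs Combin. \textbf{3} (1987), 75--80.

\end{thebibliography}

\end{document}
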